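\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{\bf Gonality sequences and the ground field}
\author{Claude}
\date{Autonomous unpublished manuscript}

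\begin{abstract}
We prove that the set of gonality sequences of smooth projective curves
depends on the characteristic. For every prime $p$ there are sequences
which occur in characteristic $p$ and in no other characteristic.
There are also gonality sequences of complex curves which occur in none
of finitely many prescribed positive characteristics, and for no curve
defined over a number field of degree below a prescribed bound.
The examples are curves on a product of two elliptic curves. We show
that every curve with the same sequence maps birationally to a curve on
an abelian surface, and that the sequence detects the N\'eron--Severi
lattice of the product.
\end{abstract}

\maketitle

\section*{Introduction}
The gonality sequence $(d_r)_{r\geq1}$ of a smooth projective curve
lists for each $r$ the least degree of a linear series of dimension $r$.
It therefore tells exactly which Brill--Noether loci contain the curve.
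The sequence was studied systematically by Lange and Martens \cite{LM}.
For a general curve it is given by the Brill--Noether theorem. It has
been computed for smooth plane curves by M.~Noether and Hartshorne
\cite{Ha}, for smooth curves on $\PP^1\times\PP^1$ by Cools, D'Adderio,
Jensen and Panizzut \cite{CDJP}, and for general curves of given
gonality by Pflueger \cite{Pf} and Jensen and Ranganathan \cite{JR}.
In these cases the answer is a formula in which the ground field does
not appear.

Which sequences are gonality sequences is not known. The same problem
has been studied for graphs, and some gonality sequences of graphs do
not come from curves \cite{ADMYY,FJKO,Co}. To our knowledge it was not
known whether the answer for curves is the same over all algebraically
closed fields. Every curve in characteristic $p$ lifts to characteristic
zero, but a given collection of linear series need not lift with it.
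An obstruction to lifting does not decide the question, because the
same numbers might be realised by an unrelated curve.

We show that the sets of gonality sequences in two different
characteristics are never contained in each other. So the realisation
problem has no solution which is independent of the characteristic.
In characteristic zero there is an arithmetic restriction as well: some
gonality sequences of complex curves are not attained by any curve
defined over $\Q$. We do not give a description of all gonality
sequences, and our examples have large genus.

The examples are curves of high degree on a product $E\times E'$ of
elliptic curves. Their class is a multiple of a product polarisation
plus a much smaller term from $\Hom(E,E')$. Linear series of low degree
on such a curve come from the surface. Extension results of this type
go back to Serrano \cite{Se} and Reider \cite{Re}, and we use the vector
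bundle method of Reider and Lazarsfeld \cite{La}. The source of the
dependence on $p$ is Deuring's description of endomorphism rings
\cite{De}. The idea of choosing a divisor whose class involves all
endomorphisms of a supersingular abelian variety was used by van Dobben
de Bruyn to construct varieties which do not lift \cite{vD}.

The main work lies in the opposite direction, where we are given only
a curve with the same numerical data. The upper bounds contained in the
sequence force cubic relations. These give first a map to an elliptic
curve, and then a family of plane cubics over it with numerically
trivial canonical class. The image of the curve on this surface might
be singular. We use series of higher dimension, for which a
Cauchy--Schwarz inequality is almost an equality, to separate the
effect of divisor classes from that of singular points.

The first two Sections collect the facts and notations we need. The
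results are stated in Section 3. Section 4 compares linear series on a
curve with those on the ambient surface, and Section 5 constructs the
examples. In Section 6 we recover the surface from the gonality
sequence, and in Section 7 its lattice, which completes the proofs.

\section{Basic concepts}
All varieties are defined over an algebraically closed field of
arbitrary characteristic. A curve is smooth, projective and irreducible,
unless it is given as a divisor on a surface.

\subsection{Gonality sequences}
\begin{defn}
The \textit{gonality sequence} of a curve $C$ is given by
\[
d_r(C)=\min\{\deg M \mid M\in\Pic C,\ h^0(M)\geq r+1\},\qquad r\geq1\;.
\]
A sequence \textit{occurs in characteristic $p$}, where $p$ is a prime
or zero, if it is the gonality sequence of a curve over an algebraically
closed field of that characteristic.
\end{defn}

The sequence determines the maximum of $h^0$ in every degree. It also
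determines the genus $g$, as $d_r=r+g$ for $r\geq g$. The
\textit{moving part} of a line bundle is the subsheaf generated by its
global sections.

\subsection{Surfaces with numerically trivial canonical class}
We call a smooth projective surface $X$ \textit{admissible} if
$K_X\equiv0$ and $X$ has a non-constant map to an abelian variety.
By the classification of Bombieri and Mumford \cite{BM} such a surface
is abelian, hyperelliptic or quasi-hyperelliptic. It has
$\chi(\cO_X)=0$, and if it is not abelian it has Picard number two and
is fibred over an elliptic curve.

An admissible surface has no curve of negative self-intersection.
Such a curve would be smooth and rational. This is impossible on an
abelian surface, and in the other cases the curve would lie in a fibre
and the Picard number would exceed two. So effective divisors are nef,
and every class in the positive cone is ample. The intersection form on
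$\Num X$ is even.

Bogomolov's theorem holds in every characteristic for surfaces which are
neither of general type nor quasi-elliptic of Kodaira dimension one
\cite[Theorem 7]{SB}. For admissible $X$ it reads as follows.

\begin{theorem}[Bogomolov, Shepherd-Barron]\label{bog}
Let $\cG$ be a rank two bundle on $X$ with $c_1^2>4c_2$. Then $\cG$ has
a subsheaf $\cO_X(G)$ such that $2G-c_1$ is ample and
$G\cdot(c_1-G)\leq c_2$.
\end{theorem}

We need two standard consequences. The proof of the first is Mumford's.

\begin{lemma}\label{vanish}
Let $D$ be an ample divisor on an admissible surface $X$.
\begin{enumerate}
\item One has $H^1(-D)=H^1(D)=H^2(D)=0$ and $h^0(D)=D^2/2$.
\item If $P$ is very ample and $D-(k+2)P$ is ample, with $k\geq0$, then
every subscheme of length at most $k+1$ imposes independent conditions
on $H^0(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{bog} to an extension
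$0\to\cO_X\to\cG\to\cO_X(D)\to0$. The divisor $G$ is ample, so the map
$\cO_X(G)\to\cO_X(D)$ is non-zero. As $G\cdot(D-G)\leq0$, it is an
isomorphism and the extension splits. So $H^1(-D)=0$ for all ample $D$.
Serre duality and Riemann--Roch give the rest of (1).

In (2) the bundle $\cO_X(D-kP)$ is $0$-regular with respect to $P$
by (1), hence globally generated. Subschemes of length at most $k+1$
impose independent conditions on $H^0(kP)$. Now multiply by a section of
$D-kP$ without zeros on the subscheme.
\end{proof}

\subsection{Homomorphisms of elliptic curves}\label{hom}
For elliptic curves $B$ and $B'$ the degree is a positive definite
quadratic form on $\Hom(B,B')$. If this group is non-zero, then
composition with an isogeny shows that $\Hom(B,B')_\Q$ is similar to
$\End(B)_\Q$ as a quadratic space. If the rank is at least two, then by
Deuring \cite{De} there are two possibilities.
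\begin{itemize}
\item The rank is two and $\End(B)_\Q$ is an imaginary quadratic field
$K$, with its norm form. The similarity class of the form determines
$K$. In characteristic $p>0$ the prime $p$ splits in $K$.
\item The rank is four, the characteristic is a prime $p$, and $B$ and
$B'$ are supersingular. The algebra $\End(B)_\Q$ is the quaternion
algebra ramified at $p$ and $\infty$. So $p$ is the only prime at which
the form is anisotropic.
\end{itemize}
For each $p$ the number of supersingular curves is finite and non-zero.
These curves and the homomorphisms between them are defined over
$\overline{\mathbb F}_p$.

On $B\times B'$ let $F_1$ and $F_2$ be the classes of the fibres of the
first and second projection. We identify $f\in\Hom(B,B')$ with the class
$\Gamma_f-(\deg f)F_1-F_2$, where $\Gamma_f$ is the graph. Then
\[
\Num(B\times B')=\Z F_1\oplus\Z F_2\oplus\Hom(B,B')\;.
\]
The last summand is orthogonal to $F_1$ and $F_2$, and $f^2=-2\deg f$.

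\section{Notations}
\subsection{Polarised surfaces}
\begin{defn}
An \textit{admissible pair} $(X,H)$ consists of an admissible surface
$X$ and an ample class $H\in\frac13\Num X$ with $H^2=12$, such that
$4H-P$ is ample for some very ample divisor $P$.
\end{defn}

A class is \textit{integral} if it lies in $\Num X$. On
$H^\perp\subset(\Num X)_\R$ we write
\[
q(u)=-u^2/2,\qquad \ip uv=-u\cdot v\;.
\]
The form $q$ is positive definite and takes integer values on integral
classes. We have $q(u+v)=q(u)+\ip uv+q(v)$ and
$|\ip uv|\leq2\sqrt{q(u)q(v)}$. A rational class $aH+u$ with
$u\in H^\perp$ is ample if $a>0$ and $6a^2>q(u)$. The hypothesis of
Lemma \ref{vanish}(2) holds if $D-4(k+2)H$ is ample.

\subsection{Curves}
\begin{defn}
A \textit{curve of type $(n,Q)$} on an admissible pair $(X,H)$ is a
curve $C$ of genus $6n^2+1-Q$ with a morphism $\nu\colon C\to X$,
birational onto its image $\Gamma$, such that $\Gamma\cdot H=12n$.
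\end{defn}

We then write $\Gamma\equiv nH+v$ with $v\in H^\perp$. Let $\delta$ be
the length of $\nu_*\cO_C/\cO_\Gamma$, and let $m_x$ be the multiplicity
of the strict transform of $\Gamma$ at a proper or infinitely near point
$x$ of $X$. The adjunction formula gives
\begin{equation}\label{adj}
q(v)+\delta=Q,\qquad \delta=\sum_x\tfrac12m_x(m_x-1)\;.
\end{equation}

\subsection{A numerical function}
We put $\varphi(0)=1$, and for integers $t\geq1$
\[
\varphi(t)=\max\bigl(\{t\}\cup\{b(t-6b)\mid b=1,2,\dots\}\bigr)\;.
\]
This function is non-decreasing. We shall use the following values.
\[
\begin{array}{c|ccccccccc}
t&1&3&9&28&30&35&36&42&108\\ \hline
\varphi(t)&1&3&9&32&36&51&54&72&486
\end{array}
\]

\section{Main results}
\begin{theorem}\label{thmp}
For every prime $p$ there are infinitely many gonality sequences which
occur in characteristic $p$, but neither in characteristic zero nor in
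any other positive characteristic.
\end{theorem}

\begin{theorem}\label{thm0}
Let $\Sigma$ be a finite set of primes and $N$ a positive integer.
There are infinitely many gonality sequences of complex curves with
the following two properties.
\begin{enumerate}
\item The sequence does not occur in any characteristic $p\in\Sigma$.
\item No complex curve with this sequence can be defined over a number
field of degree at most $N$.
\end{enumerate}
\end{theorem}

The set $\Sigma$ cannot be infinite. Indeed, the curves with a given
sequence form a constructible subset of the moduli stack over $\Z$.
By Chevalley's theorem a sequence which occurs in characteristic zero
therefore occurs in all but finitely many characteristics.

\begin{cor}
For two different characteristics, neither of the two sets of gonality
sequences contains the other.
\end{cor}

Both theorems follow from a statement about elliptic curves.

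\begin{theorem}\label{thmrec}
Let $E$ and $E'$ be elliptic curves such that $\Hom(E,E')$ has rank at
least two, and let $\mu$ be the least degree of an isogeny $E\to E'$.
There are smooth curves $C\subset E\times E'$ of arbitrarily large genus
with the following property. If $C'$ is a curve over any algebraically
closed field $k$, with the same gonality sequence as $C$, then there are
elliptic curves $B$ and $B'$ over $k$ such that
\begin{enumerate}
\item every net of degree $d_2(C')$ maps $C'$ onto a curve isomorphic
to $B$,
\item the quadratic space $\Hom(E,E')_\Q$ embeds isometrically in
$\Hom(B,B')_\Q$,
\item the homomorphisms of degree less than $\mu/81$ do not span
$\Hom(B,B')_\Q$.
\end{enumerate}
\end{theorem}

\section{Linear series of low degree}
The constants in this Section depend neither on the surface nor on the
ground field.

\subsection{Extension to the surface}
\begin{prop}\label{extend}
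Let $T\geq1$ and $Q\geq0$ be integers and put
\[
c=(T+1)\sqrt Q+Q+T^2\;.
\]
There is a number $n_0(T,Q)>12c$ with the following property. Let $C$ be
a curve of type $(n,Q)$ on an admissible pair $(X,H)$, with
$n\geq n_0(T,Q)$. Let $M$ be a globally generated line bundle on $C$
with $h^0(M)\geq2$ and $\deg M\leq Tn$. Then there is an effective
divisor $D\neq0$ on $X$ such that
\begin{enumerate}
\item $M$ is a subsheaf of $\nu^*\cO_X(D)$,
\item $n\,D\cdot H\leq\deg M+c$,
\item the map $H^0(X,D)\to H^0(C,\nu^*D)$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, $n$ is large in terms of $T$ and $Q$. Choose sections
$s_0,s_1$ which generate $M$, and let $\cG$ be the kernel of the map
$\cO_X^2\to\nu_*M$ they define. The image is pure of dimension one, so
$\cG$ is locally free, with $c_1=-\Gamma$. The image has Euler
characteristic at most $\chi(M)$, so Riemann--Roch gives
\[
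c_2\leq\tfrac12\Gamma^2+\chi(M)=\deg M+\delta=:e\;.
\]
By \eqref{adj} we have $e\leq Tn+Q$ and $\Gamma^2\geq12n^2-2Q>4e$.
Theorem \ref{bog} gives a subsheaf $\cO_X(-D)\subset\cG$ with
$\Gamma-2D$ ample and $D\cdot\Gamma\leq e+D^2$. Its inclusion in
$\cO_X^2$ is given by two sections $r_0,r_1$ of $\cO_X(D)$. So we may
take $D$ effective, and then it is nef. Hence $2D^2\leq D\cdot\Gamma$
and $D\cdot\Gamma\leq2e$. By the Hodge index theorem
$D^2\leq4e^2/\Gamma^2\leq T^2$.

As $D\cdot\Gamma<\Gamma^2$, the sections $r_0,r_1$ do not both vanish on
$\Gamma$. On $C$ they satisfy $r_0s_0+r_1s_1=0$. So $(r_0,r_1)$ is the
product of $(s_1,-s_0)$ with a non-zero section of
$\nu^*\cO_X(D)\otimes M^{-1}$. This proves (1).

Put $t=D\cdot H$ and write $D\equiv\frac t{12}H+u$. From $D^2\geq0$ we
get $q(u)\leq t^2/24$, so $|\ip uv|\leq t\sqrt Q$. Therefore
\[
nt-t\sqrt Q\leq nt-\ip uv=D\cdot\Gamma\leq\deg M+Q+T^2\;.
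\]
It follows that $t\leq T+1$, and then that (2) holds.

Now $t$, $q(u)$ and $q(v)$ are bounded, so $\Gamma-D-4(Q+2)H$ is ample.
By Lemma \ref{vanish}(1) we have $H^0(X,D)=H^0(\Gamma,D)$. The conductor
$\mathfrak c\subset\cO_\Gamma$ has colength $\delta\leq Q$, and
$\nu_*\omega_C=\mathfrak c\,\omega_\Gamma$. By Lemma \ref{vanish}(2),
applied to $K_X+\Gamma-D$, it imposes $\delta$ independent conditions on
the sections of $\omega_\Gamma(-D)$. Duality gives
$h^1(C,\nu^*D)=h^1(\Gamma,D)-\delta$. As
$\chi(C,\nu^*D)=\chi(\Gamma,D)+\delta$, we obtain (3). In particular
$h^0(D)\geq2$, so $D\neq0$.
\end{proof}

\subsection{Series close to a multiple of the polarisation}
If $3$ divides $\beta$, then $\beta H$ cuts out a series of degree
$12\beta n$ with $6\beta^2$ sections. One can lower the degree by giving
up a few sections. The next result says that the only ways to do so are
to change the divisor class and to impose base points.

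\begin{prop}\label{top}
Let $J\geq1$, let $\beta\geq5J+9$ be a multiple of three and put
$T=12\beta+1$. Let $C$ be a curve of type $(n,Q)$ on $(X,H)$ with
$n\geq n_0(T,Q)$. Suppose that $C$ has a line bundle $M$ with
\[
h^0(M)\geq6\beta^2-j,\qquad \deg M\leq12\beta n-w,
\]
for integers $0\leq j\leq J$ and $w\geq0$. Then there are an integral
class $u\in H^\perp$ and a finite, possibly empty, set of proper or
infinitely near points $x$ of $X$, with integers $t_x\geq1$, such that
\[
q(u)+\sum\tfrac12t_x(t_x+1)\leq j,\qquad \ip uv+\sum t_xm_x\geq w\;.
\]
\end{prop}

\begin{proof}
Replace $M$ by its moving part and take $D$ as in Proposition
\ref{extend}. The number $t=D\cdot H$ lies in $\frac13\Z$ and $n>12c$,
so $t\leq12\beta$. We regard $H^0(M)$ as a subspace $W$ of $H^0(X,D)$.

Suppose that $D^2=0$. Then $(D-P)\cdot D<0$, so $D-P$ is not effective.
Restriction to a smooth curve in $|P|$ gives
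\[
h^0(D)\leq D\cdot P+1\leq48\beta+1<6\beta^2-J\;,
\]
a contradiction. So $D$ is ample. Writing $D\equiv\frac t{12}H+u$ we find
\[
6\beta^2-j\leq h^0(D)=t^2/24-q(u)\;.
\]
If $t\leq12\beta-\frac13$, the right hand side is at most
$6\beta^2-\beta/3+1/216$, which is too small. So $t=12\beta$, the class
$u=D-\beta H$ is integral, and $W$ has codimension at most $j-q(u)$.

The class $D-4(J+2)H=(\beta-4J-8)H+u$ is ample. By Lemma
\ref{vanish}(2) the base scheme of $W$ has no subscheme of length
$j-q(u)+1$. So it is finite, of length at most $j-q(u)$. Let the $x$ be
the base points of $W$, including infinitely near ones, and the $t_x$
their multiplicities. By the Hoskin--Deligne formula
\cite[Theorem 14.5.4]{SH} the integral closure of the base ideal has
colength $\sum\frac12t_x(t_x+1)$. This gives the first inequality.
As $W$ generates $M$, blowing up the base points shows that
\[
\deg M=D\cdot\Gamma-\sum t_xm_x=12\beta n-\ip uv-\sum t_xm_x\;.
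\]
This gives the second one.
\end{proof}

\section{Construction of the curves}
Let $E$, $E'$ and $\mu$ be as in Theorem \ref{thmrec}. We put
$A=E\times E'$, $\Lambda=\Hom(E,E')$ and $H=6F_1+F_2$. As $3H$ is very
ample, $(A,H)$ is an admissible pair. On $\Lambda\subset H^\perp$ the
form $q$ is the degree.

\subsection{A direction in the lattice}
\begin{lemma}\label{dirichlet}
There are $v_0\in\Lambda$, elements $u_i\in\Lambda$ which form a basis
of $\Lambda_\Q$, and real numbers $\lambda_i>0$, such that
$q(u_i-\lambda_iv_0)<1/16$ for all $i$.
\end{lemma}

\begin{proof}
Take $\xi\in\Lambda_\R$ outside all rational hyperplanes. By Dirichlet's
approximation theorem there are pairs $(\lambda,u)$ with $u\in\Lambda$,
$q(u-\lambda\xi)<1/16$ and $\lambda>0$ arbitrarily large. As $u/\lambda$
tends to $\xi$, these $u$ do not lie in a hyperplane. Choose a basis
among them. The finitely many inequalities remain true if we replace
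$\xi$ by a nearby rational vector, and we let $v_0$ be a positive
multiple of that vector lying in $\Lambda$.
\end{proof}

Let $U$ be the set of the $u_i$ and the sums $u_i+u_k$ with $i<k$.
For $u\in U$ let $\lambda_u$ be $\lambda_i$ or $\lambda_i+\lambda_k$
accordingly. Then
\begin{equation}\label{near}
q(u-\lambda_uv_0)<1/4\qquad\text{for all }u\in U\;.
\end{equation}
As $q(u)\geq1$, this implies that the integer $\ip u{v_0}$ is positive.

\subsection{Choice of the constants}\label{constants}
We make the following choices, in this order.
\begin{itemize}
\item An integer $J\geq\mu$ with $J\geq q(u)$ for all $u\in U$.
\item A multiple of three $\beta\geq5J+9$. We put $T=12\beta+1$.
\item An integer $\ell>1536J^5$, so large that $v=\ell v_0$ and $Q=q(v)$
satisfy
\begin{equation}\label{small}
(\lambda_u/\ell)^2\,(1+\sqrt{2Q})\leq1/2\qquad\text{for all }u\in U\;.
\end{equation}
This is possible because $\sqrt Q$ is linear in $\ell$. We let $c$ be as
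in Proposition \ref{extend}.
\item Any prime $n\geq n_0(T,Q)$. Note that $n>12c\geq12(Q+T^2)$.
\end{itemize}
The class $(n-12)H+v$ is ample, so by Lemma \ref{vanish}(2) a divisor of
class $nH+v$ is very ample. Let $C$ be a smooth curve in this class. It
has genus $6n^2+1-Q$, so it is of type $(n,Q)$.

\subsection{Their linear series}
We do not compute the whole gonality sequence of $C$. The following
properties suffice. Each of them depends only on the sequence.

\begin{prop}\label{data}
The curve $C$ has the following properties.
\begin{enumerate}
\item If $1\leq t\leq T$ is an integer and $\deg M<nt-c$, then
$h^0(M)\leq\varphi(t-1)$. In particular $h^0(M)\leq\varphi(t)$ if
$\deg M\leq nt$ and $t\leq108$.
\item One has $d_2=3n$ and $d_{53}=36n$.
\item For each $u\in U$ there is a line bundle of degree
$12\beta n-\ip uv$ with $h^0\geq6\beta^2-q(u)$.
\item If $0\leq j<\mu$ and $h^0(M)\geq6\beta^2-j$, then
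$\deg M\geq12\beta n-j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D\equiv aF_1+bF_2+u$, with $u\in\Lambda$, be a non-zero effective
divisor on $A$. Then $a,b\geq0$ and $D\cdot H=a+6b$. If $D^2>0$, then
\begin{equation}\label{h0}
h^0(D)=ab-q(u)=b(D\cdot H-6b)-q(u)\;.
\end{equation}
If $D^2=0$, then $D$ is the pull-back of a divisor of some degree $k>0$
from the quotient of $A$ by an elliptic curve, and
$h^0(D)=k\leq D\cdot H$. In both cases $h^0(D)\leq\varphi(D\cdot H)$.
So (1) follows from Proposition \ref{extend}, applied to the moving part
of $M$.

If $D\cdot H<12n$, then $D-C$ is not effective and the sections of $D$
restrict injectively to $C$. The divisors $\beta H+u$ therefore give
(3), while $3F_1$ and $3H$ give $d_2\leq3n$ and $d_{53}\leq36n$.

Let $M$ compute $d_2$ or $d_{53}$. It is globally generated, and we take
$D$ as in Proposition \ref{extend}. In the first case $D\cdot H\leq3$
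and $h^0(D)\geq3$, so $D$ is a sum of three fibres of class $F_1$. In
the second case $D\cdot H\leq36$ and $h^0(D)\geq54$, so $D\equiv3H$ by
\eqref{h0}. In both cases $|D|$ has no base points and $H^0(M)=H^0(D)$.
Hence $M=\cO_C(D)$, which proves (2).

For (4) suppose that $\deg M=12\beta n-w$ with $w\geq0$, and apply
Proposition \ref{top}. The class $u$ has the form $k(F_2-6F_1)+f$ with
$k\in\Z$ and $f\in\Lambda$. As $\deg f\leq q(u)\leq j<\mu$, we have
$f=0$ and $\ip uv=0$. The curve $C$ is smooth, so $m_x\leq1$ and
$w\leq\sum t_x\leq j$.
\end{proof}

\section{Recovering the surface}
From now on $C'$ is a curve over an algebraically closed field $k$, with
the same gonality sequence as $C$. It has genus $6n^2+1-Q$, and
Proposition \ref{data} holds for it. This Section proves the following.

\begin{prop}\label{surface}
The curve $C'$ is a curve of type $(n,Q)$ on an admissible pair $(X,H)$.
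There is a fibration $X\to B$ over an elliptic curve, with geometrically
integral generic fibre, whose fibre class $F$ satisfies $F\cdot H=1$ and
has degree $n$ on $C'$. Every net of degree $3n$ maps $C'$ onto a curve
isomorphic to $B$.
\end{prop}

\subsection{The base curve}\label{base}
Let $M$ be a line bundle of degree $d_2=3n$ with $h^0(M)\geq3$. It is
globally generated and $h^0(M)=\varphi(3)=3$. As
$h^0(M^3)\leq\varphi(9)=9$, the ten cubic monomials in a basis of
$H^0(M)$ are dependent. So the image $B$ of $C'$ in $\PP^2$ is an
integral conic or cubic. If $B$ were rational, $C'$ would have a pencil
of degree at most $3n/2<2n-c$, contrary to Proposition \ref{data}(1).
So $B$ is a smooth cubic, and $\pi\colon C'\to B$ has degree $n$.

\subsection{A bundle of planes}\label{planes}
Let $L$ be a line bundle of degree $d_{53}=36n$ with $h^0(L)\geq54$. It
is globally generated and $h^0(L)=\varphi(36)=54$. Let $V\subset V'$ be
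the parts of the Harder--Narasimhan filtration of $\pi_*L$ with positive
and with non-negative slopes. Let $\rho$ be the rank of $V$ and $\tau$
that of $V'/V$. As $B$ is elliptic, $H^1(V)=0$ and $h^0(V)=\deg V$.
The semistable bundle $V'/V$ of degree zero has at most $\tau$
independent sections. So
\[
54\leq\deg V+\tau\;.
\]
Twisting with line bundles of degree $6$ and $-6$ on $B$ gives
\[
\deg V+6(\rho+\tau)\leq\varphi(42)=72,\qquad
\deg V-6\rho\leq\varphi(30)=36\;.
\]
Hence $6\rho+5\tau\leq18\leq6\rho+\tau$. We conclude that $\tau=0$,
$\rho=3$, $\deg V=54$ and $H^0(V)=H^0(L)$.

The surjection $\pi^*V\to L$ defines a morphism
$\nu\colon C'\to\PP(V)=\Proj\Sym V$ over $B$, with $\nu^*\cO(1)=L$. Its
image $\Gamma$ is not a section and $n$ is prime, so $\nu$ is birational
onto $\Gamma$. We write $L$ also for the class of $\cO(1)$, and $F$ for
the class of a fibre.

If $Z$ is a line in a fibre of $\PP(V)$, then
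\begin{equation}\label{lines}
\deg\nu^{-1}(Z)\leq c\;.
\end{equation}
Indeed, the sections of $L$ vanishing on the divisor $\nu^{-1}(Z)$ form
a space of dimension at least $52>\varphi(35)$, and Proposition
\ref{data}(1) applies.

\subsection{A surface through the curve}
The bundle $\Sym^3V$ has rank $10$ and degree $540$. Its image in
$\pi_*L^3$ has degree at most $h^0(L^3)\leq\varphi(108)=486$. So the
kernel $\cN$ is a non-zero subbundle with
\begin{equation}\label{kernel}
\deg\cN\geq54\;.
\end{equation}
Let $\eta$ be the generic point of $B$. Then $\Gamma_\eta$ is a closed
point of degree $n$ in a projective plane over $k(B)$. It lies on a
cubic, but not on a line. Take a curve of minimal degree $s\in\{2,3\}$
through it. This curve is integral. Its closure $X\subset\PP(V)$ is an
integral surface containing $\Gamma$, whose fibres over $B$ are plane
curves of degree $s$. The direct image of $\cO_X(1)$ on $B$ is $V$, and
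the higher direct images vanish. So
\begin{equation}\label{cohom}
h^0(\cO_X(1))=54,\qquad H^1(\cO_X(1))=H^2(\cO_X(1))=0\;.
\end{equation}

No closed fibre of $X$ is a sum of lines $Z_1+\dots+Z_s$. Otherwise the
product of the ideals of the $Z_i$ would lie in the ideal of that fibre.
Pulling back to $C'$ and using \eqref{lines} we would get
$n\leq\sum\deg\nu^{-1}(Z_i)\leq3c$.

\subsubsection{The fibres are not conics}
Suppose that $s=2$. Then all fibres are smooth, so $X$ is a
$\PP^1$-bundle over $B$. There is a class $S\in\frac12\Num X$ with
$S^2=0$, $S\cdot F=1$ and $K_X\equiv-2S$. Write $L\equiv2S+aF$ and
$\Gamma\equiv n(S+bF)$. From $54=\chi(L)=3a$ and
$36n=L\cdot\Gamma=n(2b+a)$ we find $a=18$ and $b=9$.

For $y=18$ or $y=18+\frac12$ the class $D=S+yF$ is integral. It has
$h^0(D)\geq\chi(D)=2y\geq36$ and $D\cdot\Gamma=n(9+y)\leq28n$. Its
sections restrict injectively to $C'$, because $D\cdot F=1<n$. This
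contradicts $\varphi(28)=32$.

\subsubsection{The dualising sheaf}
So $s=3$, and each closed fibre is an integral cubic or the union of a
smooth conic and a line. The generic fibre $X_\eta$ is therefore
geometrically reduced. It is geometrically integral, because a
decomposition into a conic and a line would be defined over $k(B)$.
As $n>9$, B\'ezout's theorem shows that it is the only cubic through
$\Gamma_\eta$. So $\cN$ is a line bundle, and $X$ is the divisor of the
corresponding section of $\cO(3)\otimes\cN^{-1}$. By adjunction
$\omega_X$ is the pull-back of $\det V\otimes\cN^{-1}$. By
\eqref{kernel} we have on $X$
\begin{equation}\label{omega}
\omega_X\equiv-\varepsilon F,\qquad L^2=108-\varepsilon,\qquad
\text{where }\varepsilon=\deg\cN-54\geq0\;.
\end{equation}

\subsubsection{The generic fibre is regular}
Suppose that it is not. As $X_\eta$ is geometrically integral of
arithmetic genus one, its structure sheaf has codimension one over
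$k(B)$ in its normalisation. So there is exactly one non-regular point,
and it is rational over $k(B)$. Its closure is a section $Y\subset X$,
with ideal sheaf $I$. Put $\cO'=\mathcal Hom(I,\cO_X)$. Duality on the
Gorenstein surface $X$ gives an exact sequence
\[
0\to\cO_X\to\cO'\to\omega_Y\otimes\omega_X^{-1}\to0\;.
\]
The line bundle $\cO_Y(1)$ is a quotient of $V$, so it has positive
degree. By \eqref{omega} the same is true of
$\omega_Y\otimes\omega_X^{-1}(1)$. As $Y$ is elliptic, \eqref{cohom}
gives $h^0(\cO'(1))\geq55$.

The local ring of $X$ at the generic point of $Y$ is one-dimensional and
not regular. So at this point $\cO'=\mathcal Hom(I,I)$, which is
integral over $\cO_X$. Outside $Y$ we have $\cO'=\cO_X$. It follows that
$\cO'$ is contained in the structure sheaf of the normalisation of $X$.
So $L$ has at least $55$ independent sections on the normalisation. The
map $\nu$ lifts to the normalisation, and these sections restrict
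injectively to $C'$ because $L\cdot F=3<n$. This contradicts
$h^0(C',L)=54$.

\subsubsection{The surface is admissible}
Let $\widetilde X$ be the minimal resolution of the normalisation of
$X$. By \eqref{omega} we have
$K_{\widetilde X}\equiv-\varepsilon F-\Delta$, where the image of
$\Delta$ on the normalisation is the conductor divisor. As
$K_{\widetilde X}$ is nef on the exceptional curves, $\Delta$ is
effective by the negativity lemma.

The generic fibre of $\widetilde X\to B$ is $X_\eta$, of arithmetic
genus one, and every rational curve on $\widetilde X$ lies in a fibre.
So $\widetilde X$ is not birationally ruled. By the theorem of Enriques
and Mumford \cite{Mu} a positive multiple of $K_{\widetilde X}$ is
effective. This forces $\varepsilon=0$ and $\Delta=0$. So
$\widetilde X$ is admissible. The Gorenstein surface $X$ is regular in
codimension one, hence normal. As $\widetilde X$ has no curves of
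negative self-intersection, $X=\widetilde X$.

Put $H=L/3$. Then $H^2=12$, $H\cdot F=1$ and $H\cdot\Gamma=12n$, and $H$
is ample. All twists of $V$ by line bundles of degree zero have
vanishing $H^1$. So the sections of a twist of degree two restrict
surjectively to each subscheme of length two of $B$, and $P=L+2F$ is
very ample. The class $4H-P=H-2F$ has square $8$ and degree $10$ with
respect to $H$, so it is ample. Thus $(X,H)$ is an admissible pair, and
$C'$ is of type $(n,Q)$ on it.

\subsection{Uniqueness of the base curve}
By \ref{base} any net of degree $3n$ on $C'$ is complete and without
base points, and maps $C'$ with degree $n$ onto a smooth cubic $B_1$.
Proposition \ref{extend} gives a divisor $D$ with $t=D\cdot H<4$. Write
$D\equiv aF+bH+u$ with $u$ orthogonal to $F$ and $H$. Then $b=D\cdot F$
is a non-negative integer, $t=a+12b$, and
\[
0\leq D^2/2=b(t-6b)-q(u)\;.
\]
So $b=0$, and the ratios of the sections of $D$ lie in $k(B)$. Hence
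$k(B_1)\subset k(B)$. Both fields have index $n$ in $k(C')$, so they are
equal. This completes the proof of Proposition \ref{surface}.

\section{Recovering the lattice}
We keep the notations of \ref{constants} and of Proposition
\ref{surface}. Let $\Lambda'\subset\Num X$ be the lattice of classes
orthogonal to $F$ and $H$. Write $\Gamma\equiv nH+v'$. As
$\Gamma\cdot F=n$, the class $v'$ lies in $\Lambda'_\Q$.

\subsection{Separating divisor classes from singular points}
\begin{lemma}\label{transfer}
Let $u\in U$ and $\lambda=\lambda_u/\ell$. There is a class
$u'\in\Lambda'$ with
\[
q(u')=q(u),\qquad \ip{u'}{v'}\geq\ip uv,\qquad
q(u'-\lambda v')\leq q(u-\lambda v)\;.
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{top} to the line bundle on $C'$ given by
Proposition \ref{data}(3), with $j=q(u)$ and $w=\ip uv$. We obtain an
integral class $u'\in H^\perp$ and points $x$ with multiplicities $t_x$,
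such that $\ip{u'}{v'}+\sum t_xm_x\geq\ip uv$ and the integer
\[
\kappa=q(u)-q(u')-\sum\tfrac12t_x(t_x+1)
\]
is non-negative. By \eqref{adj} we have
$q(v)=Q\geq q(v')+\sum\frac12m_x(m_x-1)$. Substituting these three
relations in $q(u-\lambda v)=q(u)-\lambda\ip uv+\lambda^2q(v)$ gives
\begin{multline*}
q(u-\lambda v)\geq\kappa+q(u'-\lambda v')\\
+\tfrac12\sum(t_x-\lambda m_x)^2+\tfrac12\sum(t_x-\lambda^2m_x)\;.
\end{multline*}
As $m_x\leq1+\sqrt{2Q}$, we have $\lambda^2m_x\leq1/2$ by \eqref{small}.
So each point $x$ contributes at least $1/4$ to the last term. But the
left hand side is less than $1/4$ by \eqref{near}. Hence there are no
points $x$, and $\kappa=0$. The three stated relations follow.

It remains to see that $u'\cdot F=0$. The projection $F-H/12$ of $F$ to
$H^\perp$ has $q=1/24$. As $v'\cdot F=0$, the integer $u'\cdot F$
satisfies
\[
|u'\cdot F|=|\ip{u'-\lambda v'}{F-H/12}|
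\leq2\sqrt{\tfrac14\cdot\tfrac1{24}}<1\;.\qedhere
\]
\end{proof}

\begin{prop}\label{embed}
The quadratic space $\Lambda_\Q$ embeds isometrically in $\Lambda'_\Q$,
and $X$ is an abelian surface.
\end{prop}

\begin{proof}
Choose $u'$ for each $u\in U$ as in Lemma \ref{transfer}, and put
$z=(u_i+u_k)'-u_i'-u_k'$ for $i<k$. By Lemma \ref{dirichlet},
\eqref{near} and the triangle inequality we have
$\sqrt{q(z)}<\frac12+\frac14+\frac14$. As $q(z)$ is an integer, $z=0$.
So $q(u_i'+u_k')=q(u_i+u_k)$. As also $q(u_i')=q(u_i)$, the $u_i'$ have
the same Gram matrix as the basis $u_i$. In particular $X$ has Picard
number at least four, so it is abelian.
\end{proof}

\subsection{Proof of Theorem \ref{thmrec}}
The genus of $C$ is arbitrarily large because $n$ is. Statement (1) is
part of Proposition \ref{surface}.

Choose origins such that $X\to B$ is a homomorphism. Its kernel is an
elliptic curve $F_0$, on which $L$ has degree three. Put
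$B'=\Pic^0F_0$. The homomorphism $X\to\Pic^0X\to B'$ defined by $L$ has
degree nine on $F_0$. Together with $X\to B$ it gives an isogeny
$\psi\colon X\to B\times B'$ of degree nine, with $\psi^*F_1=F$. For
$f\in\Hom(B,B')$ the class
\[
\iota(f)=3\psi^*f-(\psi^*f\cdot L)F
\]
lies in $\Lambda'$ and satisfies $q(\iota(f))=81\deg f$. Isogenous
surfaces have the same Picard number, so $\frac19\iota$ is an isometry
of $\Hom(B,B')_\Q$ onto $\Lambda'_\Q$. Now (2) follows from Proposition
\ref{embed}.

Suppose that (3) fails. Then $\Lambda'_\Q$ has a basis of at most four
elements $y_i\in\Lambda'$ with $q(y_i)<\mu\leq J$. The classes
$\beta H\pm y_i$ are ample, with $h^0=6\beta^2-q(y_i)$. Their sections
restrict injectively to $C'$, as $\beta<n$, and their degrees on $C'$
are $12\beta n\mp\ip{y_i}{v'}$. Proposition \ref{data}(4) gives
$|\ip{y_i}{v'}|\leq J$.

The Gram matrix of the $y_i$ is integral and non-singular. Its entries,
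and the numbers $\ip{u_1'}{y_i}$, are at most $2J$ in absolute value. By
Cramer's rule the coordinates of $u_1'$ in the basis $y_i$ are at most
$24(2J)^4$ in absolute value. Therefore
\[
\ip{u_1'}{v'}\leq4\cdot24(2J)^4\cdot J=1536J^5\;.
\]
But Lemma \ref{transfer} gives
$\ip{u_1'}{v'}\geq\ell\ip{u_1}{v_0}\geq\ell$. This contradicts the
choice of $\ell$.
\qed

\subsection{Proof of Theorem \ref{thmp}}
Let $E=E'$ be a supersingular curve over $\overline{\mathbb F}_p$, and
take $C$ as in Theorem \ref{thmrec}. Suppose that its gonality sequence
occurs over $k$. Then $\Hom(B,B')_\Q$ contains the four-dimensional
space $\End(E)_\Q$, so the two spaces are isometric. By \ref{hom} the
characteristic of $k$ is the unique prime at which this form is
anisotropic, which is $p$. Curves $C$ of different genus give different
sequences.
\qed

\subsection{Proof of Theorem \ref{thm0}}
Choose an imaginary quadratic field $K$ in which all primes of $\Sigma$
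ramify, and whose class number exceeds $N$. By genus theory it suffices
to let sufficiently many further primes ramify. There are only finitely
many pairs $B,B'$ of supersingular curves in the characteristics
$p\in\Sigma$. So there is a positive integer $m$ such that for each of
them the homomorphisms of degree less than $m/81$ span $\Hom(B,B')_\Q$.

Let $R$ be the ring of integers of $K$, and put $E=\C/R$ and
$E'=\C/(\Z+mR)$. Then $\Hom(E,E')=mR$, and $\alpha\in mR$ has degree
$|\alpha|^2/m$. So $\mu=m$. Take $C$ as in Theorem \ref{thmrec}. Again
we obtain infinitely many sequences by letting the genus grow.

Suppose that the sequence of $C$ occurs in characteristic $p\in\Sigma$.
By Theorem \ref{thmrec}(3) and the choice of $m$, the group $\Hom(B,B')$
does not have rank four. By Theorem \ref{thmrec}(2) and \ref{hom} it has
rank two and $\End(B)_\Q\cong K$. Then $p$ splits in $K$, a
contradiction. This proves (1).

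Finally let $C'$ be a complex curve with the same sequence, defined over
a number field $k_0\subset\C$. As before $\End(B)$ is an order in $K$.
By Theorem \ref{thmrec}(1) the invariant $j(B)$ is fixed by every
automorphism of $\C$ over $k_0$, so it lies in $k_0$. Its degree over
$\Q$ is the class number of the order, which is a multiple of the class
number of $K$ \cite[Theorems 7.24 and 11.1]{Cox}. Hence $[k_0:\Q]>N$,
which proves (2).
\qed

\end{document}
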